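\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Char}{char}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[5-Graded simple Lie algebras without classification]
{5-Graded simple Lie algebras and structurable algebras: a classification-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B70, 17B50, 17B45, 17B60, 17A30}
\keywords{5-graded Lie algebra, structurable algebra, truncated exponential, Kantor triple system, isotropic algebraic group}

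\begin{abstract}
A. Stavrova proved that, for a central simple Lie algebra over a field of characteristic $\neq 2,3$, it is the same thing to be isotropic of Chevalley type, to admit a non-trivial 5-grading, and to come from a structurable algebra. Her proof uses the classifications of simple modular Lie algebras, of nilpotent orbits, and of Tits indices. We give a short proof that uses none of them. The main step is an elementary argument showing that truncated exponentials in a simple 5-graded Lie algebra are automorphisms also in characteristic $5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a 5-grading on a Lie algebra we mean a $\ZZ$-grading of the form $\LL=\LL_{-2}\oplus\LL_{-1}\oplus\LL_0\oplus\LL_1\oplus\LL_2$. B. Allison~\cite{A78,A79} defined structurable algebras, a class of algebras with involution containing the unital Jordan algebras, and attached to every structurable algebra $\A$ a 5-graded Lie algebra $K(\A)$. In characteristic $0$ he proved that this construction produces every isotropic simple Lie algebra.

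Let $k$ be a field of characteristic $\neq 2,3$ with algebraic closure $\bar k$. Take the $\ZZ$-span of a Chevalley basis of a complex simple Lie algebra, tensor it with $\bar k$, and factor out the center. A Lie $k$-algebra $\LL$ is \emph{of Chevalley type} if $\LL\otimes_k\bar k$ can be obtained in this way. It is \emph{isotropic} if it has a $\ZZ$-grading which is \emph{non-trivial}, that is, with $\LL\neq\LL_0$. In positive characteristic there are many other simple Lie algebras. A. Stavrova showed that none of them has a non-trivial 5-grading, and extended Allison's theorem as follows.

\begin{theorem}[{\cite[Theorem 1.1]{St}}]\label{thm:1}
For a finite-dimensional central simple Lie algebra $\LL$ over a field $k$ with $\Char k\neq 2,3$, each of the conditions below implies the other two.
\begin{enumerate}
\item $\LL$ is of Chevalley type and isotropic.
\item $\LL$ admits a 5-grading with $\LL\neq\LL_0$.
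\item $\LL$ is isomorphic to $K(\A)$ for some central simple structurable $k$-algebra $\A$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The implication $\mathit{(3)\Rightarrow(2)}$ holds by the construction of $K(\A)$. We prove $\mathit{(2)\Rightarrow(1)}$ in \S~\ref{sec:5-gr}, and $\mathit{(1)\Rightarrow(3)}$ in \S\S~\ref{sec:str}--\ref{sec:exist}.

The implication $\mathit{(2)\Rightarrow(1)}$ has the following history. For gradings with $\LL_{\pm2}=0$ it is due to A. Premet~\cite{Pre83}. L. Boelaert, T. De Medts and A. Stavrova~\cite[Theorem 4.1.8]{BdMS} extended his argument to those 5-graded Lie algebras that are \emph{algebraic}, meaning that the truncated exponentials of homogeneous elements of non-zero degree are automorphisms. Algebraicity is automatic if $\Char k\neq 5$. In characteristic $5$ they proved it for $K(\A)$ with $\A$ a structurable division algebra~\cite[Theorem 4.2.8]{BdMS}. The general case of characteristic $5$ is settled in~\cite{St} by means of the Block--Wilson--Premet--Strade classification of simple modular Lie algebras, completed in~\cite{PrStr}, and a study of gradings on the algebras of Cartan and Melikian type. We are not aware of an earlier proof that avoids this classification.

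We prove algebraicity directly. The obstruction for an element $x\in\LL_1$ is a bilinear map $c_x$, which is additive in $x$ and invariant under $\LL_0$. Since $\LL_2$ is an irreducible $\LL_0$-module, the values of $c_x$ on $\LL_{-1}\times\LL_{-2}$ either vanish or span $\LL_2$. On the other hand, if $x\in[z,\LL_{-1}]$ with $z\in\LL_2$, these values lie in $[z,[z,\LL_{-2}]]$. Over $\bar k$, a determinant argument then shows that $c_x=0$ whenever $z$ lies in a certain hyperplane of $\LL_2$. Two short identities reduce the problem to the easy case $\dim\LL_2=1$.

The implication $\mathit{(1)\Rightarrow(3)}$ was proved in~\cite{A79} in characteristic $0$, and in~\cite[Theorem 4.3.1]{BdMS} for isotropic rank $1$. In~\cite{St} it is obtained by listing all 5-gradings that come from structurable algebras, with the help of the classification of nilpotent orbits, and comparing the list with the tables of Tits indices. That list is a separate result of~\cite{St}, which we neither use nor reprove. We construct one suitable grading from the relative root system, in the spirit of~\cite{A79,BdMS}, using the Bruhat decomposition in rank $1$. To pass from the grading to a structurable algebra we follow T. De Medts and M. Smet~\cite[\S~5]{DMS}.

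Besides textbook facts on Lie algebras and reductive groups, and the basic properties of $K(\A)$, the proof uses one quoted result: the description of Kantor triple systems with a left unit (Theorem~\ref{thm:EKO}), which is a computation with identities.

Throughout, $k$ is a field of characteristic $\neq 2,3$, all algebras have finite dimension, and simple Lie algebras are non-abelian.

\section{Preliminaries on gradings and automorphisms}

Every statement about a 5-graded Lie algebra has a mirror image, obtained by replacing $\LL_i$ with $\LL_{-i}$. We use both versions freely.

\begin{lemma}\label{lem:simple}
Let $\LL$ be a simple Lie algebra with a non-trivial 5-grading.
\begin{enumerate}
\item[(i)] The spaces $\LL_i$, $i\neq 0$, generate $\LL$.
\item[(ii)] If $M=\LL_{-1}\oplus\LL_1$ is non-zero, then $\LL=M\oplus[M,M]$, and the centralizer of $M$ in $\LL$ is zero.
\item[(iii)] If $\LL_2\neq 0$, then $\LL_2$ is an irreducible $\LL_0$-module, $\LL_1=[\LL_{-1},\LL_2]$, and $\LL_0$ is spanned by $[\LL_{-2},\LL_2]$ and the elements $[y,[y,z]]$ with $y\in\LL_{-1}$, $z\in\LL_2$.
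\end{enumerate}
\end{lemma}

\begin{proof}
The subalgebra generated by the $\LL_i$, $i\neq0$, is an ideal, and so is $M\oplus[M,M]$. As $\LL$ has zero center, this gives (i) and (ii).

Let $I$ be a non-zero $\LL_0$-submodule of $\LL_2$. It is annihilated by $\LL_1\oplus\LL_2$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $I$ is $U(\LL_{-2}\oplus\LL_{-1})I$, and this must be $\LL$. Comparing degrees, we get
\[
\LL_2=I,\qquad \LL_1=[\LL_{-1},\LL_2],\qquad \LL_0=[\LL_{-2},\LL_2]+[\LL_{-1},[\LL_{-1},\LL_2]].
\]
The last claim of (iii) follows by polarization, since $[y,[y',z]]-[y',[y,z]]=[[y,y'],z]$.
\end{proof}

\begin{definition}
Let $\LL$ be a 5-graded Lie algebra. For $w,a,b\in\LL$ put
\[
\exp(w)=\sum_{i=0}^4\frac{\ad(w)^i}{i!},\qquad
c_w(a,b)=\sum_{i=1}^4\frac{[\ad(w)^ia,\ \ad(w)^{5-i}b]}{i!\,(5-i)!}.
\]
Following~\cite{BdMS}, we call $\LL$ \emph{algebraic} if $\exp(x)\in\Aut(\LL)$ for all $x\in\LL_i$, $i\neq0$.
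\end{definition}

In characteristic $5$, the map $c_w$ is the squaring cocycle $\mathrm{Sq}(\ad w)$ of deformation theory~\cite{Ger}. Its role as an additive obstruction to exponentiating a derivation is known; see also~\cite[Lemma 9.6]{Ma}. The next two lemmas give the exact form of this that we need. We say that a bilinear map $\LL\times\LL\to\LL$ has \emph{degree} $d$ if it sends $\LL_i\times\LL_j$ to $\LL_{i+j+d}$ for all $i,j$. Such a map is zero if $|d|>6$.

\begin{lemma}\label{lem:exp}
Let $\LL$ be a 5-graded Lie algebra, and let $x\in\LL_d$, $d\neq0$. Then
\begin{equation}\label{eq:twist}
\exp(x)^{-1}[\exp(x)a,\exp(x)b]=[a,b]+c_x(a,b)\quad\text{for all }a,b\in\LL.
\end{equation}
Thus $\exp(x)$ is an automorphism if and only if $c_x=0$. This is always the case if $d=\pm2$ or $\Char k\neq5$.
\end{lemma}

\begin{proof}
Put $X=\ad(x)$, so that $X^5=0$ and $\exp(x)$ is invertible. Let $B_n(a,b)$ be the sum of the terms $[X^ia,X^jb]/(i!\,j!)$ with $i+j=n$ and $0\le i,j\le4$. Then $B_5=c_x$, and $B_n$ has degree $nd$. Hence $B_n=0$ for $n\ge7$, $X^2B_5=0$, and $B_5=0$ if $d=\pm2$.

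The Leibniz rule gives $XB_n=(n+1)B_{n+1}$. Therefore $B_n(a,b)=X^n[a,b]/n!$ for $n\le 4$, and $5B_5=XB_4=0$. Next, $6B_6=XB_5$ shows that $5B_6=0$, so $B_6=XB_5$ and $B_5+B_6=\exp(x)B_5$. Summing over $n$, we obtain
\[
[\exp(x)a,\exp(x)b]=\exp(x)[a,b]+\exp(x)c_x(a,b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:add}
Let $\LL$ be a 5-graded Lie algebra. Then $c_{x+tx'}=c_x+t^5c_{x'}$ for all $x,x'\in\LL_1$ and $t\in k$.
\end{lemma}

\begin{proof}
Since $c_{tx'}=t^5c_{x'}$, we may take $t=1$. Modulo words of length $5$, the Campbell--Hausdorff formula is an identity with coefficients in $\ZZ[1/6]$. All words of length $5$ in $\ad(x)$ and $\ad(x')$ vanish, and $[x,x']\in\LL_2$ commutes with $x$ and $x'$. Hence
\[
\exp(x)\exp(x')=\exp\bigl(\tfrac12[x,x']\bigr)\exp(x+x').
\]
Call this operator $g$, and compute $g^{-1}[ga,gb]$ by applying~\eqref{eq:twist} to each side. With $g'=\exp(x')$, the result is
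\[
[a,b]+c_{x'}(a,b)+g'^{-1}c_x(g'a,g'b)=[a,b]+c_{x+x'}(a,b).
\]
It remains to compare the components of degree $5$.
\end{proof}

We will recognize algebras of Chevalley type by means of the following standard facts; see~\cite[\S~2]{Ste} and~\cite[0.13]{Hum}. Let $k=\bar k$, and let $\pi\colon\tilde G\to G$ be the simply connected cover of an adjoint simple group. Then $C=\Lie(\tilde G)$ is the Lie algebra with a Chevalley basis of the corresponding type, and the kernel of $d\pi$ is its center $Z(C)$. As $\Char k\neq2,3$, the ideal $d\pi(C)\cong C/Z(C)$ of $\Lie(G)$ is a simple Lie algebra. It contains the root vectors $e_\alpha$ and the elements $h_\alpha=[e_\alpha,e_{-\alpha}]=d\alpha^\vee(1)$, and it is generated by the $e_{\pm\alpha}$ with $\alpha$ simple.

The next lemma is known. Its first part is in essence Premet's argument; compare~\cite[Lemma 4.1.6 and Theorem 4.1.8]{BdMS}. We identify a simple Lie algebra $\LL$ with the ideal $\ad(\LL)$ of $\Der(\LL)$.

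\begin{lemma}\label{lem:premet}
Let $\LL$ be a simple Lie algebra over $k=\bar k$, and let $G$ be the identity component of the (reduced) algebraic group $\Aut(\LL)$. Then $\LL$ is of Chevalley type if and only if $\LL\subseteq\Lie(G)$. In this case $G$ is adjoint simple, and $\Der(\LL)=\Lie(G)=\LL+\Lie(T)$ for any maximal torus $T$ of $G$.
\end{lemma}

\begin{proof}
If $\LL=C/Z(C)$, then $\tilde G$ acts on $\LL$ by automorphisms, and differentiation gives $\LL\subseteq\Lie(G)$.

Conversely, let $\LL\subseteq\Lie(G)$. Every $G$-stable subspace of $\LL$ is an ideal, so $G$ acts on $\LL$ faithfully and irreducibly. Hence $G$ is reductive, and its central elements are scalar automorphisms, thus trivial. The centralizer of $\LL$ in $\Der(\LL)$ is zero. Therefore $\Lie(G)$ has zero center, and every non-zero ideal $I$ of $\Lie(G)$ contains $[I,\LL]=\LL$. The first property shows that $G$ is adjoint, so it is a direct product of adjoint simple groups. The second shows that there is only one factor, and that $\LL$ is an ideal of the simple Lie algebra $d\pi(C)$. So $\LL=d\pi(C)$ is of Chevalley type.

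Now let $D\in\Der(\LL)$ be a $T$-weight vector of weight $\mu$; note that $\mu$ is a difference of two weights of $\LL$. If $\mu\neq0$, there is a long root $\alpha$ with $m=\langle\mu,\alpha^\vee\rangle\neq0$. Since $\alpha$ is long, $|m|\le4$. Thus $m\in k^\times$, and $D=m^{-1}[h_\alpha,D]\in\LL$. If $\mu=0$, then $D$ multiplies each root vector by a scalar. As $G$ is adjoint, after subtracting an element of $\Lie(T)$ we have $De_\alpha=0$ for all simple $\alpha$. Applying $D$ to $[[e_\alpha,e_{-\alpha}],e_\alpha]=2e_\alpha$ gives $De_{-\alpha}=0$, so $D=0$. Hence $\Der(\LL)=\LL+\Lie(T)=\Lie(G)$.
\end{proof}

\section{Algebraicity of 5-graded simple Lie algebras}\label{sec:5-gr}

This section is devoted to the following statement, which contains the implication $\mathit{(2)\Rightarrow(1)}$.

\begin{theorem}\label{thm:alg}
A central simple Lie algebra over $k$ with a non-trivial 5-grading is algebraic and of Chevalley type.
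\end{theorem}

In the lemmas of this section, $k$ is algebraically closed, and $\LL$ is a simple Lie algebra with a non-trivial 5-grading. By Lemma~\ref{lem:add}, the sets
\[
W_1=\{x\in\LL_1\mid c_x=0\},\qquad W_{-1}=\{y\in\LL_{-1}\mid c_y=0\}
\]
are linear subspaces. We have to show that $W_{\pm1}=\LL_{\pm1}$.

\begin{lemma}\label{lem:rigid}
If $x\in\LL_1$ and $c_x\neq0$, then $c_x(\LL_{-1},\LL_{-2})$ is non-zero and spans $\LL_2$.
\end{lemma}

\begin{proof}
The map $c=c_x$ is alternating of degree $5$, so it is determined by its restrictions to $\LL_{-1}\times\LL_{-2}$ and $\LL_{-2}\times\LL_{-2}$. By~\eqref{eq:twist}, $[a,b]+c(a,b)$ is a Lie bracket. If $w\in\LL$ satisfies $c(w,\LL)=0$, then $\ad(w)$ is an inner derivation of this bracket as well as of the original one. Subtracting, we get
\begin{equation}\label{eq:inv}
[w,c(a,b)]=c([w,a],b)+c(a,[w,b]).
\end{equation}
This applies to every $w\in\LL_0$. Hence the span of $c(\LL_{-1},\LL_{-2})$ is an $\LL_0$-submodule of $\LL_2$. By Lemma~\ref{lem:simple}(iii), it is enough to show that it is non-zero.

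Suppose that it is zero. Then $c(w,\LL)=0$ for all $w\in\LL_{\pm1}$. For such $w$ and for $a,b\in\LL_{-2}$, the right-hand side of~\eqref{eq:inv} vanishes, because $[w,a]$ and $[w,b]$ have odd degree. By Lemma~\ref{lem:simple}(ii), $c(a,b)=0$. Thus $c=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $z\in\LL_2$ and $y\in\LL_{-1}$. If $y\in W_{-1}$, or if $[z,[z,\LL_{-2}]]\neq\LL_2$, then $[z,y]\in W_1$.
\end{lemma}

\begin{proof}
Put $x=[z,y]$. The automorphism $g=\exp(z)$ sends $y$ to $y+x$, so
\[
c_{y+x}(a,b)=g\,c_y(g^{-1}a,g^{-1}b).
\]
Take $a\in\LL_{-1}$, $b\in\LL_{-2}$, and compare the components in $\LL_2$. On the left this component is $c_x(a,b)$, since the terms that involve $y$ have lower degree. On the right it lies in $[z,[z,\LL_{-2}]]$, since $c_y$ has degree $-5$ and so takes its values in $\LL_{-2}\oplus\LL_{-1}$. Moreover, it is zero if $c_y=0$. Under either hypothesis, Lemma~\ref{lem:rigid} gives $c_x=0$.
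\end{proof}

\begin{lemma}\label{lem:star}
Let $y\in\LL_{-1}$ and $Y=\ad(y)$. The product $a*b=[a,Y^2b]$ on $\LL_2$ is anticommutative and satisfies
\begin{align}
3\,[y,a*b]&=[Y^3a,b]+[a,Y^3b],\label{eq:I}\\
6\,a*(a*b)&=[a,[Y^4a,b]]+[a,[a,Y^4b]].\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Put $A=\ad(a)$. Then $\ad(Y^na)=\sum_i(-1)^i\binom ni Y^{n-i}AY^i$, and $Ab=AYb=0$ for degree reasons. Hence
\begin{align*}
[Y^2a,b]&=a*b,\\
[Y^3a,b]&=3Y(a*b)-AY^3b,\\
[Y^4a,b]&=6Y^2(a*b)-4YAY^3b+AY^4b.
\end{align*}
The first equality says that $-b*a=a*b$, and the second is~\eqref{eq:I}. From $[a,[a,y]]=0$ we get $2AYA=A^2Y+YA^2$. Since $A^2Y^3b\in\LL_3=0$, this yields $2AYAY^3b=A^2Y^4b$. Applying $A$ to the third equality now gives~\eqref{eq:II}.
\end{proof}

\begin{remark}
If $\LL=K(\A)$ and $y$ is the copy of $1\in\A$, then $*$ is the commutator of skew elements of $\A$. For associative $\A$, formula~\eqref{eq:II} is the familiar identity $[a,[a,b]]=a^2b+ba^2-2aba$.
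\end{remark}

\begin{lemma}\label{lem:W}
One has $W_1=\LL_1$ and $W_{-1}=\LL_{-1}$.
\end{lemma}

\begin{proof}
If $\LL_2$ or $\LL_{-2}$ is zero, this follows from Lemma~\ref{lem:rigid} and its mirror image. So, by symmetry, we may assume that $0<\dim\LL_{-2}\le\dim\LL_2$. Lemmas~\ref{lem:simple}(iii) and~\ref{lem:conj} give
\begin{equation}\label{eq:W}
[\LL_{\pm2},\LL_{\mp1}]=\LL_{\pm1},\qquad [\LL_{\pm2},W_{\mp1}]\subseteq W_{\pm1}.
\end{equation}
Hence each of the two required equalities implies the other. Suppose that both fail, and consider the subspace
\[
N=\{z\in\LL_2\mid [z,\LL_{-1}]\subseteq W_1\}.
\]
By~\eqref{eq:W}, $N\neq\LL_2$. Fix $e\in\LL_2\setminus N$.

\smallskip
\emph{Step 1: $N$ has codimension $1$.} For $z\in\LL_2\setminus N$ the map $\ad(z)^2\colon\LL_{-2}\to\LL_2$ is surjective by Lemma~\ref{lem:conj}, hence bijective. In particular, $\dim\LL_{-2}=\dim\LL_2$. In fixed bases, the determinant of this map is a homogeneous polynomial in $z$ of positive degree, and all its zeros lie in $N$. As $k$ is algebraically closed, it has a non-trivial zero on every plane in $\LL_2$. Thus $\LL_2=ke\oplus N$.

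\smallskip
\emph{Step 2: $[N,[\LL_2,\LL_{-2}]]\subseteq N$.} Let $a\in N$, $z\in\LL_2$, $s\in\LL_{-2}$ and $y\in\LL_{-1}$. Since $[y,a]\in\LL_1$ commutes with $z$, we have
\[
[y,[a,[z,s]]]=[z,[[y,a],s]]+[a,[y,[z,s]]].
\]
The last term lies in $[N,\LL_{-1}]\subseteq W_1$. The first term on the right lies in $[\LL_2,[W_1,\LL_{-2}]]$, which is contained in $W_1$ by~\eqref{eq:W}.

\smallskip
\emph{Step 3: $N=0$.} Take $y\in\LL_{-1}$ with $[y,e]\notin W_1$, and form the product $*$ of Lemma~\ref{lem:star}. By Step 1, an element $z\in\LL_2$ belongs to $N$ if and only if $[y,z]\in W_1$. So~\eqref{eq:I} shows that $N*N\subseteq N$. Thus, for $a\in N$, the operator $b\mapsto a*b$ acts on the line $\LL_2/N$ by a scalar. By~\eqref{eq:II} and Step 2, the square of this scalar is zero. Therefore
\[
[a,[y,[y,b]]]\in N\quad\text{for all }a\in N,\ b\in\LL_2.
\]
The elements $y$ under consideration form the complement of a proper subspace of $\LL_{-1}$. By Zariski density, the same holds for all $y\in\LL_{-1}$. Together with Step 2 and Lemma~\ref{lem:simple}(iii), this shows that $N$ is a proper submodule of the irreducible $\LL_0$-module $\LL_2$. Hence $N=0$.

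\smallskip
\emph{Step 4: the contradiction.} We now have $\LL_2=ke$. Let $y\in\LL_{-1}$, and put $e_i=\ad(y)^ie$. Then $[e,e_2]=e*e=0$, so $e_2$ annihilates $\LL_2$, and $\ad(e_2)$ commutes with the bijection $\ad(e)^2\colon\LL_{-2}\to\LL_2$. Hence $e_2$ also annihilates $\LL_{-2}$, and in particular $[e_2,e_4]=0$. Since $e_5=0$, we obtain
\[
c_y([y,e],e)=\tfrac1{24}[e_2,e_4]+\tfrac1{12}[e_3,e_3]+\tfrac1{12}[e_4,e_2]=0.
\]
Replace $y$ by $y+ty'$, where $y'\in\LL_{-1}$ and $t\in k$. By Lemma~\ref{lem:add},
\[
t\,c_y([y',e],e)+t^5c_{y'}([y,e],e)=0.
\]
As $k$ is infinite, $c_y([y',e],e)=0$ for all $y,y'$. By~\eqref{eq:W} this means that $c_y(\LL_1,\LL_2)=0$, and so $c_y=0$ by the mirror image of Lemma~\ref{lem:rigid}. Thus $W_{-1}=\LL_{-1}$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\LL$ be the given algebra. Then $\LL\otimes_k\bar k$ is simple, and both claims descend from $\bar k$ to $k$. So let $k=\bar k$. By Lemmas~\ref{lem:exp} and~\ref{lem:W}, $\LL$ is algebraic. For $x\in\LL_i$, $i\neq0$, the curve $t\mapsto\exp(tx)$ therefore lies in the group $G$ of Lemma~\ref{lem:premet}, and its tangent vector at $t=0$ is $\ad(x)$. These elements generate $\LL$ by Lemma~\ref{lem:simple}(i). Hence $\LL\subseteq\Lie(G)$, and Lemma~\ref{lem:premet} applies.
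\end{proof}

\section{Structurable algebras and Kantor triple systems}\label{sec:str}

\begin{definition}
For a unital $k$-algebra $\A$ with involution $x\mapsto\bar x$, put $V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$. The algebra $\A$ is \emph{structurable} if
\[
[V_{a,b},V_{x,y}]=V_{V_{a,b}x,\,y}-V_{x,\,V_{b,a}y}\quad\text{for all }a,b,x,y\in\A.
\]
\end{definition}

We recall what we need about $K(\A)$ from~\cite[\S\S~3, 5]{A79}. Its components of degree $\pm1$ are copies of $\A$, and those of degree $\pm2$ are copies of $\{s\in\A\mid\bar s=-s\}$; we indicate the copy by a subscript. The component of degree $0$ is the span of the operators $V_{x,y}=[x_1,y_{-1}]$ in $\End(\A)$. One has
\begin{gather}
[[x_{\pm1},y_{\mp1}],z_{\pm1}]=(V_{x,y}z)_{\pm1},\label{eq:K1}\\
[s_{\pm1},1_{\pm1}]=2s_{\pm2},\qquad [s_{\pm2},1_{\mp1}]=s_{\pm1}\qquad(\bar s=-s).\label{eq:K2}
\end{gather}
The algebra with involution $\A$ is central simple if and only if $K(\A)$ is.

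\begin{definition}
Let $U$ be a vector space with a trilinear product $xyz$. Put $L_{x,y}z=xyz$ and $K_{x,y}z=xzy-yzx$. Then $U$ is a \emph{Kantor triple system} if
\[
[L_{a,b},L_{x,y}]=L_{abx,\,y}-L_{x,\,bay},\qquad
K_{K_{a,b}x,\,y}=L_{y,x}K_{a,b}+K_{a,b}L_{x,y}.
\]
An element $u\in U$ is a \emph{left unit} if $L_{u,u}$ is the identity map.
\end{definition}

The following result of A. Elduque, N. Kamiya and S. Okubo builds on a lemma of J. Faulkner~\cite[Lemma 1.7]{Fau}.

\begin{theorem}[{\cite[Theorem 2.9]{EKO}}]\label{thm:EKO}
Let $U$ be a Kantor triple system with a left unit over a field of characteristic $\neq2,3$. Then the space $U$ carries a structurable algebra structure with an automorphism $\omega$ such that $\omega^2=1$ and $xyz=V_{x,\omega y}z$ for all $x,y,z\in U$.
\end{theorem}

In~\cite[\S~4]{St} the next criterion is derived from~\cite[Corollaries 14 and 15]{AF99}. As pointed out in~\cite[\S~5]{DMS}, that source relies on an argument which is not valid in characteristic $5$. We therefore proceed as in~\cite{DMS}, constructing an involution that reverses the grading and then applying Theorem~\ref{thm:EKO}. There the involution comes from a subalgebra $\mathfrak{sl}_3$; here it is supplied by Theorem~\ref{thm:alg}.

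\begin{lemma}\label{lem:unit}
Let $\LL$ be a central simple Lie algebra with a non-trivial 5-grading. Suppose that there are $u\in\LL_1$ and $v\in\LL_{-1}$ such that $h=[u,v]$ acts on each $\LL_i$ as multiplication by $i$. Then $\LL\cong K(\A)$ for a central simple structurable algebra $\A$.
\end{lemma}

\begin{proof}
For $t\in k^\times$, let $\tau_t$ be the automorphism acting on $\LL_i$ as $t^i$. By Theorem~\ref{thm:alg}, $g=\exp(u)\exp(-v)$ is an automorphism. Hence
\[
\sigma_0=g\tau_{-1}g^{-1}=\exp(u)\exp(-2v)\exp(u)\tau_{-1}
\]
is an automorphism with $\sigma_0^2=1$. Applying its four factors one after another, we find
\begin{gather*}
h\mapsto h\mapsto h-u\mapsto -h-u\mapsto -h,\\
u\mapsto -u\mapsto -u\mapsto -u-2h+2v\mapsto 2v.
\end{gather*}
The integers $-2,\dots,2$ are distinct in $k$, so the $\LL_i$ are the eigenspaces of $\ad(h)$, and $\sigma_0\LL_i=\LL_{-i}$. It follows that $\sigma=\tau_2\sigma_0$ satisfies
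\[
\sigma^2=1,\qquad \sigma\LL_i=\LL_{-i},\qquad \sigma u=v.
\]

Define a product on $\LL_1$ by $xyz=[[x,\sigma y],z]$. Then $u$ is a left unit, and
\[
[[x,\sigma y],\sigma z]=-\sigma(yxz),\qquad K_{x,y}z=[[x,y],\sigma z].
\]
Applying the derivation $\ad[a,\sigma b]$ to $[x,\sigma y]$ gives the first identity of a Kantor triple system. For the second, put $s=[a,b]\in\LL_2$ and $d=[y,\sigma x]$. As $[s,y]=0$, we have $[K_{a,b}x,y]=[d,s]$, and
\[
[[d,s],\sigma z]=[d,[s,\sigma z]]-[s,[d,\sigma z]]=L_{y,x}K_{a,b}z+K_{a,b}L_{x,y}z.
\]
Theorem~\ref{thm:EKO} now makes $\LL_1$ into a structurable algebra $\A$ with an automorphism $\omega$. For $x\in\A$ put $x_1=x\in\LL_1$ and $x_{-1}=\sigma\omega x\in\LL_{-1}$. Then~\eqref{eq:K1} holds in $\LL$.

Each of the algebras $\LL$ and $K(\A)$ has the form $M\oplus[M,M]$, where $M$ is the sum of the components of degree $\pm1$, and $[M,M]$ acts faithfully on $M$. For $\LL$ this is Lemma~\ref{lem:simple}(ii). For $K(\A)$ it follows from~\eqref{eq:K2} and the description of $K(\A)_0$. Such a Lie algebra is determined by the triple product $[[x,y],z]$ on $M$, because $[M,M]$ can be identified with the span of the operators $z\mapsto[[x,y],z]$. This triple product is in turn determined by~\eqref{eq:K1} and the Jacobi identity. Hence $\LL\cong K(\A)$, and $\A$ is central simple because $\LL$ is.
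\end{proof}

\section{Existence of a 5-grading that comes from a structurable algebra}\label{sec:exist}

Let $\LL$ be an isotropic Lie algebra of Chevalley type over $k$. The automorphism group scheme of $\LL$ has Lie algebra $\Der(\LL)$, so it is smooth by Lemma~\ref{lem:premet}. By the same lemma, its identity component $G$ is an adjoint absolutely simple $k$-group. Let $S$ be a maximal split $k$-torus of $G$. A non-trivial $\ZZ$-grading defines a non-trivial cocharacter of $G$, so $S\neq1$.

The non-zero weights of $S$ on $\Lie(G)$ form a root system $\Phi$, possibly non-reduced~\cite[21.6]{Bo}. By Lemma~\ref{lem:premet}, $S$ acts trivially on $\Lie(G)/\LL$. So the weight space of each $\alpha\in\Phi$ lies in $\LL$, and we denote it by $\LL_\alpha$. Since $S$ acts faithfully on $\LL$, the roots generate its character group, and the coroots $\alpha^\vee$ are cocharacters of $S$. The element $h_\alpha=d\alpha^\vee(1)\in\Lie(S)$ acts on the weight space of weight $\gamma$ as multiplication by $\langle\gamma,\alpha^\vee\rangle$.

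We use the Bruhat decomposition in the following form~\cite[21.2, 21.11, 21.15]{Bo}. Let $\alpha\in\Phi$ with $\alpha/2\notin\Phi$, and let $H$ be the centralizer in $G$ of the largest subtorus of $\ker\alpha$. Then $H$ has a parabolic subgroup $P=Z_G(S)\ltimes U$ with $\Lie(U)=\LL_{-\alpha}\oplus\LL_{-2\alpha}$, and
\[
H(k)=P(k)\sqcup P(k)\,n\,P(k),
\]
where $n$ normalizes $S$ and induces the reflection in $\alpha$. Here $\LL_{-2\alpha}=0$ if $2\alpha\notin\Phi$.

\begin{lemma}\label{lem:sl2}
Let $\alpha\in\Phi$ with $\alpha/2\notin\Phi$, and suppose that $\LL_\alpha\subseteq\LL_1$ for some 5-grading on $\LL$. Then $h_\alpha=[e_\alpha,f_\alpha]$ for some $e_\alpha\in\LL_\alpha$ and $f_\alpha\in\LL_{-\alpha}$.
\end{lemma}

\begin{proof}
Write $h=h_\alpha$, and denote the adjoint action by a dot. We have $n\cdot h=-h$. Since $S$ is central in $P/U$, we also have $P(k)\cdot h\subseteq h+\Lie(U)$.

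Take $0\neq e\in\LL_\alpha$. By Theorem~\ref{thm:alg}, the curve $t\mapsto\exp(te)$ lies in $G$. The element $g=\exp(e)$ commutes with $\ker\alpha$, so $g\in H(k)$. As $g\cdot h=h-2e$, it does not lie in $P(k)$. Hence $gp=p'n$ for some $p,p'\in P(k)$. Write $p\cdot h=h+y+s$ with $y\in\LL_{-\alpha}$ and $s\in\LL_{-2\alpha}$. Then
\[
g\cdot(h+y+s)=-p'\cdot h\in -h+\Lie(U).
\]
Taking components of weight $0$, we get $h+[e,y]+\frac12[e,[e,s]]=-h$. So we can take $e_\alpha=e$ and $f_\alpha=-\frac12y-\frac14[e,s]$.
\end{proof}

\begin{theorem}\label{thm:exist}
There are a non-trivial 5-grading on $\LL$ and elements $u\in\LL_1$, $v\in\LL_{-1}$ such that $[u,v]$ acts on each $\LL_i$ as multiplication by $i$.
\end{theorem}

\begin{proof}
Suppose first that there is a root $\alpha$ such that $\langle\gamma,\alpha^\vee\rangle$ is even for all $\gamma\in\Phi$; in particular, $\alpha/2\notin\Phi$. Assign the degree $\frac12\langle\gamma,\alpha^\vee\rangle$ to the weight $\gamma$. Cartan integers are at most $4$ in absolute value, so this is a 5-grading, and $\LL_\alpha\subseteq\LL_1$. With the elements of Lemma~\ref{lem:sl2}, take $u=e_\alpha$ and $v=\frac12f_\alpha$.

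A shortest root in an irreducible component of type $A_1$, $B_l$ or $BC_l$ has the above property. So in the remaining case $\Phi$ is reduced, and any of its components either has a simple edge in its Dynkin diagram or is of type $G_2$. Accordingly, let $\alpha,\beta$ be two simple roots joined by a simple edge, or two long roots of $G_2$ at an angle of $2\pi/3$. In both cases $\theta=\alpha+\beta$ is a root, $\alpha-\beta$ is not, $\theta^\vee=\alpha^\vee+\beta^\vee$, and $|\langle\gamma,\theta^\vee\rangle|\le2$ for all $\gamma\in\Phi$. Assign the degree $\langle\gamma,\theta^\vee\rangle$ to the weight $\gamma$. This is a 5-grading with $\LL_\alpha,\LL_\beta\subseteq\LL_1$. Apply Lemma~\ref{lem:sl2} to $\alpha$ and $\beta$, and imitate the principal $\mathfrak{sl}_2$ in $\mathfrak{sl}_3$, as in~\cite[\S~5]{DMS}: for $u=e_\alpha+e_\beta$ and $v=f_\alpha+f_\beta$ we have
\[
[u,v]=h_\alpha+h_\beta=h_\theta.\qedhere
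\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The 5-grading on $K(\A)$ is non-trivial, since its component of degree $1$ is a copy of $\A$. This gives $\mathit{(3)\Rightarrow(2)}$. If $\mathit{(2)}$ holds, then $\LL$ is isotropic by definition and of Chevalley type by Theorem~\ref{thm:alg}, so $\mathit{(1)}$ holds. Finally, $\mathit{(1)\Rightarrow(3)}$ follows from Theorem~\ref{thm:exist} and Lemma~\ref{lem:unit}.
\end{proof}

\end{document}
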